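# Defect suppression in the wake of a parameter ramp: a sharp threshold for the noisy directional quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a slowly varying, traveling parameter ramp suppresses defects in the Allen–Cahn equation with weak space-time white noise. There is an explicit critical noise amplitude, set by the convective amplification between the pitchfork point and the deterministic front. Below it, the defect-free front survives for doubly exponentially long times. At the critical amplitude, the front reduces to the scalar diffusion $dA=-A\log|A|\,d\tau+\lambda\,dB$, and the wake records the sign of $A$. Above it, the front is sustained by noise and leaves behind kinks distributed as the zeros of a stationary Gaussian process, with an explicit density. For ramp slope $\epsilon$ and noise amplitude $\sigma_0$, in the regime of small speeds, the critical quenching speed is $(12\epsilon\log(\epsilon/\sigma_0^2))^{1/3}$. This proves, for this model, the threshold predicted by the inhomogeneous Kibble–Zurek mechanism.

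## 1 Introduction

A medium that becomes unstable everywhere at once breaks its symmetry independently in distant places, and the mismatches freeze into defects. In a directional quench the instability is instead swept across the medium, so that ordered material can impose its choice on the material ahead. The resulting suppression of defects is a main reason for the interest in such quenches; see [GS] for a review.

In physics the effect is known as the inhomogeneous Kibble–Zurek mechanism [dCKZ]. Kibble and Volovik [KV] predicted that the defect density drops below a characteristic quenching speed. Dziarmaga, Laguna and Zurek [DLZ] argued, with support from simulations, that there is a threshold speed below which essentially no defects form. They left the dependence of the density on the speed open.

The rigorous theory of slow ramps has been deterministic. Goh, Kaper, Scheel and Vo [GKSV] constructed the defect-free front in the Allen–Cahn equation, located its interface, and showed that it is stable. The scaling $c\sim\epsilon^{1/3}$ is treated in [GKS], and [GKPR] gives a formal and numerical study of patterned fronts. The fronts of [GKSV] are stable at every speed $0<c<2$, whereas the predicted threshold tends to zero with the slope of the ramp. The threshold is therefore not the linear instability of the front that was proposed in [DLZ]. We show that it is caused by convective amplification of noise, compute it, and describe the dynamics below, at and above it. We know of no earlier rigorous result of this kind.

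**Stochastic Allen–Cahn model equation.** We add space-time white noise to the equation of [GKSV]:
$$u_t=u_{xx}+\mu(x-ct)u-u^3+\sigma_0\dot W,\qquad \mu(\xi)=-\tanh(\epsilon\xi),\qquad 0<c<2. \tag{1.1}$$
Set
$$\gamma=c^2/4,\qquad h=8\epsilon/c^3,\qquad \sigma=(2/c)^{3/2}\sigma_0,\qquad \zeta=\tfrac c2(ct-x).$$
Measuring time in units of $1/\gamma$ and $u$ in units of $c/2$, we obtain
$$u_t=\mathcal Lu-u^3+\sigma\dot W,\qquad \mathcal L=\partial_\zeta^2-2\partial_\zeta+m(h\zeta),\qquad m(s)=\gamma^{-1}\tanh(\gamma s). \tag{1.2}$$
The wake lies at large positive $\zeta$. All limits are taken as $h\to0$ with $\gamma$ converging in $[0,1)$, and we use the same symbols for functions of $\gamma$ and their limits. This covers fixed speeds, and also speeds $\epsilon^{1/3}\ll c\ll1$, for which $m(s)\to s$.

Let $\Phi$ be the unique positive bounded solution of $\mathcal L\Phi=\Phi^3$, which is the front of [GKSV]. We always start from $u(\cdot,0)=\Phi$.

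### 1.1 Fronts formed by a noisy quench: phenomena and heuristics

Write $s=h\zeta$ and define $s_*$ by $m(s_*)=1$. The zero state is convectively unstable for $0<s<s_*$ and absolutely unstable for $s>s_*$. For $s\le s_*$ put
$$\kappa=\sqrt{1-m},\qquad \nu=1-\kappa,\qquad \Gamma(s)=\int_0^s\nu,\qquad b_*=\Gamma(s_*).$$
A slowly varying signal grows downstream at the spatial rate $\nu$. Noise injected near $s=0$ therefore reaches $s$ with amplitude about $\sigma e^{\Gamma(s)/h}$. It should destroy the front when this amplitude is of order one at the interface.

The interface lies at the first zero $\zeta_*$ of the solution of $\psi''=(1-m)\psi$ that decays at $-\infty$. With $-\Omega_0=-2.338\ldots$ the first zero of the Airy function,
$$\zeta_*=\frac{s_*}{h}+\frac{\Omega_0}{k}+o(1),\qquad k=\big((1-\gamma^2)h\big)^{1/3}. \tag{1.3}$$
This is the delay found in [GKSV]. The local profile is the critical Fisher–KPP front $\Phi_0$. It solves $\Phi_0''-2\Phi_0'+\Phi_0-\Phi_0^3=0$ and increases from $0$ to $1$. We fix its translate, and thereby a universal constant $\alpha_0>0$, by requiring
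$$e^{-\zeta}\Phi_0(\zeta)=-\alpha_0\zeta+o(1)\qquad\text{as }\zeta\to-\infty.$$
For $A\ne0$ let $U_A=\operatorname{sgn}(A)\,\Phi_0(\cdot+\log|A|)$, and let $U_0=0$. The critical noise amplitude turns out to be
$$\sigma_*=(8\pi)^{1/4}\,\alpha_0\,\mathrm{Ai}'(-\Omega_0)\,\frac{h^{1/4}}{k}\exp\Big(-\frac{b_*}{h}-\frac{\Omega_0}{k}\Big). \tag{1.4}$$

### 1.2 Main results below and at the threshold

**Theorem 1 (suppression).** *For every $S>s_*$ there is $C$ such that the following holds for small $h$ and all $\sigma,T>0$. With probability at least $1-C(1+T)\exp(-h^C\sigma_*^2/\sigma^2)$,*
$$|u/\Phi-1|\le3\sqrt h\qquad\text{for }\zeta_*\le\zeta\le S/h,\quad 0\le t\le T.$$

The next result resolves the transition. Let $\tau_0=(1-\gamma^2)\int_0^{s_*}ds/(2\kappa)$. This is the rescaled travel time from the pitchfork point to the interface.

**Theorem 2 (critical window).** *Suppose $\sigma/\sigma_*\to\lambda\in[0,\infty)$. For each $h$ there is a standard Brownian motion $B$ such that the solution of*
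$$A(\tau)=1-\int_0^\tau A\log|A|\,d\tau'+\lambda B\big((\tau-\tau_0)_+\big), \tag{1.5}$$
*extended by $A=1$ for $\tau<0$, has the following properties. For all $\tau_1,R,\delta>0$ and $s>s_*$, in probability and uniformly for $0\le\tau\le\tau_1$:*

1. *$u(\zeta_*+\zeta,\tau/k^3)-U_{A(\tau)}(\zeta)\to0$, uniformly for $|\zeta|\le R$.*
2. *$\big[u(s/h,\tau/k^3)-\sqrt{m(s)}\operatorname{sgn}A(\tau')\big]\mathbf 1_{|A(\tau')|\ge\delta}\to0$, where $\tau'=\tau-\frac12(1-\gamma^2)(s-s_*)$.*

The diffusion (1.5) moves in a double well with minima at $\pm1$. It changes sign for every $\lambda>0$, so the wake then contains domains of both signs, with lengths of order $1/h$.

### 1.3 Main result above the threshold, and the critical speed

Let $G$ be the centered stationary Gaussian process with covariance $e^{-\xi^2/2}$. Its zeros are almost surely simple and have intensity $1/\pi$ by Rice's formula [AW].

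**Theorem 3 (defect density).** *Suppose $h\log(1/\sigma)\to b\in(0,b_*)$. Define $s_b\in(0,s_*)$ and $\ell$ by*
$$\Gamma(s_b)=b,\qquad \Sigma=\int_0^{s_b}\frac{ds}{4\kappa^3},\qquad \ell=\sqrt{8\Sigma/h}.$$
*Fix $\bar s>s_b$ and $R>0$, and put $a=m(\bar s)$. There is $T_0$ such that, for any times $T_0/h\le t_h\le e^{1/h}$, there are finitely many random points $\xi_j\in[-R,R]$ and a random sign with*
$$\sup_{|\xi|\le R}\Big|u(\bar s/h+\ell\xi,t_h)\mp\sqrt a\prod_j\tanh\big(\sqrt{a/2}\;\ell\,(\xi-\xi_j)\big)\Big|\to0\quad\text{in probability}.$$
*The point process $\{\xi_j\}$ converges in law to the zero set of $G$ in $[-R,R]$. Moreover, $u(s/h,t_h)\to0$ in probability for $0\le s<s_b$.*

Thus the interface moves upstream to $s_b$. In the variables of (1.1), the limiting process of kinks has density
$$n=\frac{c}{2\pi\ell}=\frac1{2\pi}\sqrt{\frac{\epsilon}{c\,\Sigma}}.$$

**Corollary 4 (critical speed).** *Let $\mathcal R=\epsilon/\sigma_0^2\to\infty$ with $\epsilon\log\mathcal R\to0$. Suppose $c/c_*\to\vartheta\in(0,\infty)$, where*
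$$c_*=(12\,\epsilon\log\mathcal R)^{1/3}.$$
*If $\vartheta<1$, then with probability tending to one no kink appears in $\zeta_*\le\zeta\le S/h$ before time $\exp(\mathcal R^{1-\vartheta^3-\delta})$, for any fixed $S$ and $\delta>0$. If $\vartheta>1$, then Theorem 3 applies, with*
$$n\sim\frac1\pi\sqrt{\frac{\epsilon\,\kappa_b}{2c\,(1-\kappa_b)}},\qquad (1-\kappa_b)^2(1+2\kappa_b)=\vartheta^{-3},\quad \kappa_b\in(0,1).$$

*Proof.* Here $\gamma\to0$, $h\sim2/(3\vartheta^3\log\mathcal R)$ and $\sigma^2=h/\mathcal R$. Hence $b=1/(3\vartheta^3)$. For $m(s)=s$ one has $3\Gamma=(1-\kappa)^2(1+2\kappa)$, $b_*=1/3$ and $\Sigma=\frac12(1/\kappa(s_b)-1)$. Finally $\sigma_*^2/\sigma^2=\mathcal R^{1-\vartheta^3+o(1)}$. Apply Theorems 1 and 3. ∎

The limiting density vanishes like $(\vartheta-1)^{1/4}$ at the threshold. As $\vartheta\to\infty$ it approaches $(2\pi)^{-1}(\epsilon c/\log\mathcal R)^{1/4}$, the Kibble–Zurek scaling for the quench rate $\epsilon c$ with a logarithmic correction.

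**Remark 1.1.** Several of the underlying ideas come from earlier work. Noise-sustained structures in convectively unstable media were identified by Deissler [D]; see also [ADKK]. Counting kinks as zeros of the linearized Gaussian field is due to Lythe [L] for homogeneous quenches, and the same covariance appears in [HLR]. Exponentially small noise thresholds for dynamic pitchforks in ODEs are established in [BG]. Logarithmic feedback of the type in (1.5) is known for pulled fronts in branching particle systems [BDMM, BBS]. Our barrier in the wake adapts that of Fife and McLeod [FM].

### 1.4 Outline

Section 2 describes the deterministic front and separates off the rough part of the solution. Section 3 constructs barriers ahead of and behind the interface and proves Theorem 1. Sections 4 and 5 prove Theorems 2 and 3. Section 6 discusses what remains open.

## 2 Setup: the deterministic front and the noise

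We write
$$D=\zeta_*-\zeta,\qquad \bar\zeta=\zeta_*+h^{-1/2},\qquad f(r)=r-r^3,\qquad \langle\zeta\rangle=(1+\zeta^2)^{1/2}.$$
Positive constants $C,c_0$ may change from line to line. They may depend on fixed quantities such as $S$, $b$ and $\tau_1$, but not on $h$, and they are uniform along the sequence of values of $\gamma$. We write $h^{O(1)}$ for a quantity between $h^C$ and $h^{-C}$, and $\|\cdot\|$ for the $L^2(\mathbb R)$ norm.

The parabolic comparison principle is always applied to solutions of polynomial growth, with zeroth-order coefficient bounded above. Positive steady sub- and supersolutions are compared by examining an extremum of their ratio.

### 2.1 The front

Normalize $\psi$ by $\psi'(\zeta_*)=-1$. The ramps $m$ form a smooth compact family with one simple turning point. The uniform Airy approximation [O, Ch. 11, §3] therefore gives (1.3), as well as
$$k\,\psi(\zeta_*-\xi/k)\to\mathrm{Ai}(\xi-\Omega_0)/\mathrm{Ai}'(-\Omega_0)\quad\text{in }C^1_{\rm loc}, \tag{2.1}$$
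$$\psi=\frac{1+o(1)}{2\sqrt{\pi k\kappa}\,\mathrm{Ai}'(-\Omega_0)}\exp\Big(-\frac1h\int_s^{s_*}\kappa\Big),\qquad \frac{\psi'}{\psi}=\kappa+o(1). \tag{2.2}$$
Formula (2.2) is uniform on compact subsets of $\{s<s_*\}$. On all of $[0,s_*]$, $\psi$ equals the exponential up to a factor $h^{O(1)}$.

Since $\kappa$ decreases, the Riccati equation for $\psi'/\psi$ gives $\psi'/\psi\ge\kappa$ for $s\le s_*$. Hence $\psi\le CD$ for $D\ge0$, $\psi\asymp D$ for $0\le D\le3/k$, and
$$\psi(\zeta')\le C(1+\zeta-\zeta')\,\psi(\zeta)\qquad\text{for }\zeta'\le\zeta\le\zeta_*-1. \tag{2.3}$$

**Lemma 2.1.** *The front $\Phi$ exists, is unique and nondecreasing, and satisfies $\Phi\le C\langle s\rangle$. With $\phi=e^D\Phi$:*

1. *$\Phi(\zeta_*+\cdot)\to\Phi_0$ locally uniformly.*
2. *For $D\ge1$, we have $0\le\phi'/\phi-\psi'/\psi\le Ce^{-D}$ and $\phi=\alpha_h\psi\,(1+O(e^{-D}))$, where $\alpha_h\to\alpha_0$.*
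3. *$m-1-\Phi^2\le-\frac12$ for $\zeta\ge\zeta_*+C$. Hence $m-1-\Phi^2\le Ck^2$ everywhere.*

*Proof.* Since $m>1$ for large $\zeta$, there are small compactly supported subsolutions. The noiseless evolution of the constant $\gamma^{-1/2}$ therefore decreases to a maximal positive steady state $\Phi$. It is nondecreasing because $m$ is. It connects $0$ to $\gamma^{-1/2}$ and lies below the supersolution $C\langle s\rangle$.

The function $\phi$ decays exponentially at both ends and solves $\phi''=(1-m+\Phi^2)\phi$. For a second positive solution $\tilde\Phi\le\Phi$, the Wronskian gives $\int\phi\tilde\phi\,(\Phi^2-\tilde\Phi^2)=0$. This proves uniqueness.

The Wronskian with $\psi$ gives
$$\phi'\psi-\phi\psi'=\int_{-\infty}^\zeta\Phi^2\phi\psi,\qquad\text{and so}\qquad\Phi(\zeta_*)=\int_{-\infty}^{\zeta_*}\Phi^2\phi\psi. \tag{2.4}$$
Thus $\phi/\psi$ increases. With the monotonicity of $\Phi$, this yields $\phi\le C\Phi(\zeta_*)(1+D)$ for $D\ge0$. Inserting this bound in (2.4) gives $\Phi(\zeta_*)\le C\Phi(\zeta_*)^3$, so $\Phi(\zeta_*)\ge c_0$.

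Every local limit of $\Phi(\zeta_*+\cdot)$ is therefore a translate of $\Phi_0$. Let $\phi_0$ be $e^{-\zeta}$ times this limit. Dominated convergence in (2.4) gives $\phi_0(0)=\int_{-\infty}^0(-\zeta)\phi_0''$. This says that the asymptote of $\phi_0$ at $-\infty$ passes through the origin, which proves (1).

For $D\ge1$, (2.3), (2.4) and the monotonicity of $\phi/\psi$ give
$$0\le\frac{\phi'}\phi-\frac{\psi'}\psi\le\int_{-\infty}^\zeta\Phi(\zeta')^2\,\frac{\psi(\zeta')^2}{\psi(\zeta)^2}\,d\zeta'\le Ce^{-D}.$$
Integration and (1) prove (2).

Finally, $(m-\frac12)^{1/2}$ is a subsolution on $\zeta\ge\zeta_*+C$ for small $h$. It lies below $\Phi$ at both ends of this half-line. This proves (3). ∎

In particular, $\phi\asymp1+D$ for $0\le D\le3/k$, and $\Phi\asymp1$ on $[\zeta_*,\bar\zeta]$. We shall also use the solution
$$\Psi=e^{2D}\Phi=\phi^2/\Phi$$
of the adjoint equation $(\mathcal L-\Phi^2)^*\Psi=0$. By (2.2) and Lemma 2.1,
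$$\Psi=h^{O(1)}\sigma_*^{-1}e^{-\Gamma(s)/h}\quad(0\le s\le s_*),\qquad \Psi'/\Psi\ge\kappa-1\quad(s\le s_*). \tag{2.5}$$
The function $\Gamma$ has a strict minimum at $0$, where $\Gamma\sim s^2/4$. So the probability measure $\Psi^2d\zeta/\|\Psi\|^2$ concentrates at $s=0$. Laplace's method and the identity $\int_{-\Omega_0}^\infty\mathrm{Ai}^2=\mathrm{Ai}'(-\Omega_0)^2$ give
$$\|\phi\|^2\sim\frac{\alpha_0^2}{k^3},\qquad \|\Psi\|^2\sim\frac{\alpha_0^2\sqrt{2\pi/h}}{4\pi k\,\mathrm{Ai}'(-\Omega_0)^2}\,e^{2b_*/h+2\Omega_0/k},\qquad \sigma_*\sim\frac{k^{3/2}\|\phi\|^2}{\|\Psi\|}. \tag{2.6}$$

### 2.2 Rigidity of the limiting profiles

**Lemma 2.2.** *Let $U,\tilde U$ be bounded solutions of $U_t=U_{\zeta\zeta}-2U_\zeta+aU-U^3$ on $\mathbb R\times(-\infty,0]$. Then $U=\tilde U$ in each of the following cases.*

1. *$a=1$ and $|U-\tilde U|\le Ce^\zeta$.*
2. *$|U-\tilde U|\le Ce^{\theta\zeta}\cosh(\theta't)$, where $0\le\theta'<2\theta-\theta^2-a$.*

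*Proof.* The function $|U-\tilde U|$ is a subsolution of the linear equation. In case (2), it is at most $Ce^{\theta\zeta}\cosh(\theta't_0)\,e^{-(2\theta-\theta^2-a)(t-t_0)}$ for $t\ge t_0$. Let $t_0\to-\infty$.

In case (1), $w=e^{-\zeta}|U-\tilde U|$ is a bounded ancient subsolution of the heat equation, and $w\le Ce^{-\zeta}$. On a half-line $\zeta<L$, such a function is bounded by its boundary values. So $w\le Ce^{-L}$ for every $L$. ∎

### 2.3 Separating the noise

Let $z$ solve $z_t=z_{\zeta\zeta}-2z_\zeta-z+\sigma\dot W$ with $z(\cdot,0)=0$. Then $u=z+p$, where $p$ is the classical solution of polynomial growth of
$$p_t=\mathcal Lp-(p+z)^3+(m+1)z.$$
See [I] for well-posedness. We extend the solution to $t<0$ by $z=0$ and $u=p=\Phi$.

For $N\le h^{10}$, let $\mathcal N$ be the event that $|z|\le N\langle\zeta\rangle$ for all $\zeta$ and all $t\le T$. The Borell inequality [AW] on unit squares gives
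$$\mathbb P(\mathcal N^c)\le C(1+T)\,e^{-c_0N^2/\sigma^2}. \tag{2.7}$$
All pathwise statements below are made on $\mathcal N$ and for $t\le T$.

Since $\operatorname{sgn}(p)\,[(p+z)^3-z^3]\ge|p|^3/4$, comparison with $C\langle s\rangle$ gives $|p|+|u|\le C\langle s\rangle$. Therefore
$$p_t=\mathcal Lp-p^3+F,\qquad |F|\le C_FN\langle\zeta\rangle^3. \tag{2.8}$$

We also need a way to pass from variances to suprema. Let $y$ solve $y_t=y_{\zeta\zeta}-2y_\zeta+Vy+\sigma\mathbf 1_I\dot W$, where $V\le C$ and $I\subset\mathbb R^2$. Subtract the solution with $V=-1$ and the same noise, and apply the local maximum principle to the absolute value of the difference. For a unit square $\mathcal Q$ with concentric double $\mathcal Q'$, this gives
$$\mathbb E\sup_{\mathcal Q}|y|\le C\sup_{\mathcal Q'}(\mathbb Ey^2)^{1/2}+C\sigma\big(1+\sup_{\mathcal Q'}|V|\big). \tag{2.9}$$

## 3 Barriers ahead of and behind the interface: proof of Theorem 1

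### 3.1 Ahead of the interface

For any function $r$,
$$(\mathcal L-\Phi^2)(\Phi r)=\Phi\,\mathcal Ar,\qquad \mathcal Ar=\phi^{-2}(\phi^2r')'. \tag{3.1}$$
Set $\mathcal E=\langle\zeta\rangle^3$ for $\zeta\le0$, and $\mathcal E=\Psi(0)/\Psi$ for $0<\zeta\le\zeta_*$.

**Lemma 3.1.** *There are a function $\chi\ge0$ and a number $J_*\le h^{-C}N/\sigma_*+Ce^{-1/k}$ with the following properties.*

1. *$\chi\le CJ_*\Phi$ for $D\le1/k$.*
2. *If $\delta\ge CJ_*$, then $(1+\delta)\Phi+\chi$ is a supersolution of (2.8) on $\zeta\le\bar\zeta$. If also $\delta\le\frac14$, then $(1-\delta)\Phi-\chi$ is a subsolution there.*

*Moreover, on $\mathcal N$,*
$$\Phi+|u|\le h^{-C}(N+\sigma_*)\,\mathcal E\qquad\text{for }\zeta\le\zeta_*. \tag{3.2}$$

*Proof.* For $\zeta\le\zeta_*$ put
$$\mathsf S=C_FN\langle\zeta\rangle^3+\Phi^3\mathbf 1_{D\ge1/k},\qquad J(\zeta)=\int_{-\infty}^\zeta\Psi\,\mathsf S,\qquad J_*=J(\zeta_*).$$
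The bound on $J_*$ follows from (2.5) and $\Phi\le C(1+D)e^{-D}$. Also $J_*\ge c_0N\langle\bar\zeta\rangle^3$. Let $J$ decrease linearly to zero on $[\zeta_*,\zeta_*+1]$ and vanish afterwards. Define
$$\chi=\Phi\int_\zeta^\infty J\phi^{-2}.$$
Then (1) holds because $\phi\asymp1+D$ for $0\le D\le1/k$. By (3.1), $(\mathcal L-\Phi^2)\chi=-J'/\Psi$. This equals $-\mathsf S$ for $\zeta<\zeta_*$, and it lies between $0$ and $CJ_*\Phi^3$ for $\zeta>\zeta_*$.

For $P_\pm=(1\pm\delta)\Phi\pm\chi$ we have
$$\mathcal LP_\pm-P_\pm^3=\pm(\mathcal L-\Phi^2)\chi+\Phi^3f\big(1\pm(\delta+\chi/\Phi)\big).$$
With the upper sign, the last term is at most $-2\delta\Phi^3$. With the lower sign it is always at least $-\Phi^3$. It is at least $\frac34\delta\Phi^3$ where $D\le1/k$, since there $\delta+\chi/\Phi\le\frac12$. This proves (2).

Now take $\delta=C(1+J_*)$. Then $|p|\le P_+$ at $t=0$ and at $\zeta=\bar\zeta$, hence for all $\zeta\le\bar\zeta$. It remains to estimate $P_+$.

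First, $\Phi=\phi^2/\Psi\le h^{-C}/\Psi$. With monotonicity this gives $\Phi\le h^{-C}\sigma_*\mathcal E$. Next, for $0\le\zeta\le\zeta'\le\zeta_*+1$ we have $\phi(\zeta')\ge c_0k\,\phi(\zeta)$. Hence $\chi\le h^{-C}J_*/\Psi$ on $[0,\zeta_*]$.

For $\zeta\le0$, (2.5) gives $J\le h^{-C}(N+\sigma_*)\langle\zeta\rangle^3\Psi$. Also $\Phi'/\Phi\ge1$ there. Therefore
$$\chi(\zeta)\le\chi(0)+h^{-C}(N+\sigma_*)\langle\zeta\rangle^3\int_\zeta^0\frac{\Phi(\zeta)}{\Phi(\zeta')}\,d\zeta'\le h^{-C}(N+\sigma_*)\langle\zeta\rangle^3.$$
Adding $|z|\le N\langle\zeta\rangle$ proves (3.2). ∎

### 3.2 Behind the interface

From now on, $x=2t-\zeta$ denotes the rescaled laboratory coordinate. The next lemma says that a sign chosen at the interface stays fixed in the laboratory frame, up to a bounded displacement of its boundary.

**Lemma 3.2.** *For $0<s_0<S$ there are $\eta,\beta,C>0$ such that the following holds on $\mathcal N$ for small $h$. Let $Z:[t_1,t_2]\to[s_0/h,S/h]$ satisfy $|Z'|\le1$, where $t_1+h^{-1/4}\le t_2\le T$. Suppose that $p\ge(1-\eta)\sqrt m$ on the curve $\zeta=Z(t)$, and put $x_i=2t_i-Z(t_i)$. Then*
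$$|p/\sqrt m-1|\le C\big(h+e^{-\beta\min(x-x_1,\,x_2-x)}\big)$$
*whenever $x_1\le x\le x_2$ and $\max Z+h^{-1/4}\le\zeta\le S/h$. The same holds with $-p$ in place of $p$.*

*Proof.* On $s_0/2\le s\le4S$, the function $q=p/\sqrt m$ solves
$$q_t=q_{xx}+mf(q)+O(h)q_x+O(h)q+O(h) \tag{3.3}$$
in the laboratory frame. For small $\beta$ and large $C$, the function
$$1+Ch+Ce^{-\beta(\zeta-s_0/(2h))}+Ce^{-\beta(4S/h-\zeta)}$$
is a supersolution. Compare it first with the steady state $\Phi/\sqrt m$ and then with $\pm q$. This gives
$$|q|\le1+Ch\qquad\text{for }s_0\le s\le3S. \tag{3.4}$$

It remains to bound $q$ from below. By passing to subintervals, we may assume $t_2-t_1=h^{-1/4}$. Extend $Z$ as a constant after $t_2$, and let $\mathsf x(t)=2t-Z(t)$, so that $1\le\mathsf x'\le3$. We work in the region
$$t\ge t_1,\qquad x\le\mathsf x(t),\qquad \zeta\le3S/h,$$
until the line $x=x_1$ reaches $\zeta=2S/h$. This takes time at most $S/h$, and the region contains all points in the statement.

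With $\Theta(\xi)=\tanh(\sqrt{m/2}\,\xi)$, define
$$\Pi=\Theta(x-X_-)+\Theta(X_+-x)-1,\qquad Q=\eta e^{-\beta(\mathsf x(t)-x)}+C_1h.$$
Here $X_-(t_1)=x_1+d_0$, $X_+(t_1)=x_2-d_0$, and $X_\pm'=\mp\mathsf v$, with
$$\mathsf v(t)=C_2\Big(\eta\min\big\{1,e^{-\beta(\operatorname{dist}(t,\{t_1,t_2\})-\Delta)}\big\}+C_1h\Big).$$
The constants $d_0,C_1,C_2,\Delta$ are chosen below, independently of $h$. In particular, $X_+-X_-\ge h^{-1/4}/2$.

Write $\Theta_\pm$ for the two kinks. Then
$$f(\Pi)-f(\Theta_-)-f(\Theta_+)=O\big((1-\Theta_-)(1-\Theta_+)\big)=O(h).$$
For small $\beta$ we have $Q_t-Q_{xx}\ge-mQ/2$. For large $C_1$, all $O(h)$ terms are at most $mQ/2$. So the left side of (3.3) minus its right side, evaluated at $\Pi-Q$, is at most
$$-\mathsf v\,(\Theta_-'+\Theta_+')+mQ+m\big[f(\Pi)-f(\Pi-Q)\big]. \tag{3.5}$$

Take $\eta\le1/25$. Where $|\Pi|\ge0.9$, we have $f'\le-1$ on $[\Pi-Q,\Pi]$, so (3.5) is nonpositive.

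Every other point lies within a fixed distance $d_1$ of $X_-$ or $X_+$, and there (3.5) is at most $-c_0\mathsf v+2mQ$. Suppose that
$$d_0+d_1+\int\mathsf v\,dt\le\Delta. \tag{3.6}$$
Then such a point has $|x-x_i|\le\Delta$ for $i=1$ or $i=2$. Since it lies in the region and $\mathsf x'\ge1$, it follows that $\mathsf v\ge C_2Q$ there. So (3.5) is nonpositive for large $C_2$.

Next choose $\eta\le1/(12C_2)$. Then $\int\mathsf v\le\frac14(\Delta+1/\beta)+C_1C_2S$. Hence (3.6) holds for large $\Delta$, whatever the value of $d_0$.

Finally, choose $d_0$ with $2e^{-\beta d_0}\le\eta$, where $\beta\le\sqrt{2m(s_0)}$. Then $\Pi-Q\le-1-(C_1-1)h$ on three parts of the parabolic boundary: at $t=t_1$, at $\zeta=3S/h$, and on $x=\mathsf x(t)$ for $t\ge t_2$. By (3.4) this is below $q$ if $C_1$ is large. On the remaining part, $\Pi-Q\le1-\eta\le q$. Comparison gives $q\ge\Pi-Q$, which is the required bound. ∎

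### 3.3 Completing the proof of Theorem 1

Take $N=h^{C_0}\sigma_*$, with $C_0$ so large that $J_*\le h$. Put $\delta=\sqrt h$. Let $t^*\le T$ be maximal such that $|p/\Phi-1|\le2\delta$ on $[\zeta_*,\bar\zeta]\times(-\infty,t^*]$.

Choose $L$ with $\Phi_0(L)>1-\eta/2$. Apply Lemma 3.2 with $Z=\zeta_*+L$, $t_2=t^*$ and $t_1\to-\infty$. It gives $|p/\sqrt m-1|\le Ch$ for $\bar\zeta\le\zeta\le S/h$ and $t\le t^*$. Negative times show that $\Phi$ satisfies the same bound. Hence $|p/\Phi-1|\le Ch<\delta$ in this range.

Lemma 3.1 now gives $|p-\Phi|\le\delta\Phi+\chi$ for $\zeta\le\bar\zeta$ and $t\le t^*$. So $|p/\Phi-1|\le\delta+Ch<2\delta$ on $[\zeta_*,\bar\zeta]$, and therefore $t^*=T$. Adding $z$ and using (2.7) proves the theorem. ∎

## 4 Dynamics near the absolute instability: proof of Theorem 2

We read off the amplitude at a point inside the Airy region. Put
$$\zeta_j=\zeta_*-j/k\quad(j=1,2,3),\qquad r=u/\Phi,\qquad A_h(\tau)=r(\zeta_2,\tau/k^3).$$
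Take $T=\tau_1/k^3$ and $N=\sigma_*/h$, so that $\mathbb P(\mathcal N)\to1$.

Let $P_t$ be the heat kernel of $H=\partial_\zeta^2+m-1-\Phi^2$, and set
$$K_t(\zeta)=\frac{\|\phi\|^2P_t(\zeta_2,\zeta)}{\phi(\zeta_2)\,\phi(\zeta)},\qquad K_t=0\text{ for }t\le0.$$
This is the transition density between $\zeta$ and $\zeta_2$ of the reversible diffusion $X$ generated by $\mathcal A$, relative to its invariant law $\phi^2d\zeta/\|\phi\|^2$. By (3.1) and Duhamel's formula,
$$r(\zeta_2,t)=1+Y(t)+\|\phi\|^{-2}\int_0^t\!\!\int K_{t-t'}\,\phi^2\Phi^2f(r)\,d\zeta\,dt', \tag{4.1}$$
where
$$Y(t)=\sigma\|\phi\|^{-2}\int_0^t\!\!\int K_{t-t'}\,\Psi\,W(d\zeta\,dt').$$

### 4.1 Transport of the noise

Write $\mathsf T_j$ for the time at which $X$ hits $\zeta_j$. For $\zeta>\zeta_j$ and bounded $g\ge0$,
$$\mathbb E_\zeta\int_0^{\mathsf T_j}g(X)\,dt=\int_{\zeta_j}^\zeta\phi(\xi)^{-2}\int_\xi^\infty\phi^2g\;d\xi. \tag{4.2}$$
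The reflected formula holds for $\zeta<\zeta_j$. Taking $g=1$ gives $\mathbb E_\zeta\mathsf T_j\le Ck^{-2}$ for $\zeta_j\le\zeta\le\bar\zeta$.

**Lemma 4.1.**

1. *$K_t\le C(1+(k^2t)^{-1/2})$ everywhere, and $K_t\le C$ outside $(\zeta_3,\zeta_1)$.*
2. *$\int_0^\infty|K_t(\zeta)-1|\,dt\le Ck^{-2}$ for $\zeta_1\le\zeta\le\bar\zeta$.*
3. *For $\zeta\le\zeta_3$, the total variation of $t\mapsto K_t(\zeta)$ is at most $C$. If $h\zeta\to0$, then $K_{\tau/k^3}(\zeta)\to\mathbf 1_{\tau>\tau_0}$ for $\tau\ne\tau_0$.*

*Proof.* Lemma 2.1(3) gives
$$P_t(\zeta,\zeta')\le(4\pi t)^{-1/2}\exp\big(Ck^2t-|\zeta-\zeta'|^2/4t\big). \tag{4.3}$$

The ground state of $H$ is $\phi$, with eigenvalue zero. We claim that the rest of the spectrum lies below $-c_0k^2$. In the variable $\xi=kD$, the potential $k^{-2}(1-m+\Phi^2)$ is bounded below. It converges locally uniformly to $\xi-\Omega_0$ on $\xi>0$, and uniformly to $+\infty$ on $\xi\le-\delta$ for each $\delta>0$. It exceeds any given constant when $\xi$ is large and $h$ is small. If the claim failed, the min-max principle and Rellich's theorem would give a two-dimensional subspace of $H_0^1(0,\infty)$ on which $\int v'^2+(\xi-\Omega_0)v^2\le0$. This is impossible, because zero is the simple lowest eigenvalue of that form.

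For $\zeta\in[\zeta_3,\zeta_1]$ we have $K_t(\zeta)\asymp k^{-1}P_t(\zeta_2,\zeta)$. So (4.3) proves (1) at these points for $t\le k^{-2}$. For $t\ge k^{-2}$, (4.3) and the spectral gap give
$$|K_t(\zeta)-1|+k^{-2}|\partial_tK_t(\zeta)|\le Ce^{-c_0k^2t}. \tag{4.4}$$
At $\zeta=\zeta_1$ and $\zeta=\zeta_3$, (4.3) and interior parabolic estimates on the scale $1/k$ extend (4.4) to all $t>0$.

By the strong Markov property, $K_t(\zeta)=\mathbb E_\zeta K_{t-\mathsf T_j}(\zeta_j)$, with $j=1$ for $\zeta\ge\zeta_1$ and $j=3$ for $\zeta\le\zeta_3$. This proves (1), (2) and the bound on the variation.

For the last assertion it suffices to show that $k^3\mathsf T_3\to\tau_0$ in probability. The drift of $X$ is $2\phi'/\phi=2\kappa+o(1)$ on compact subsets of $\{s<s_*\}$. So $hX_{t/h}$ follows $ds/dt=2\kappa$ in the limit, until it reaches $s_*-\delta$. Since $\phi'/\phi\ge\kappa$ and $\kappa$ decreases, the reflected form of (4.2) bounds the expected remaining time by $h^{-1}\int_{s_*-\delta}^{s_*}ds/(2\kappa)\le C\sqrt\delta/h$. Let $\delta\to0$. ∎

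Define the standard Brownian motion
$$B(\tau)=k^{3/2}\|\Psi\|^{-1}\int_0^{\tau/k^3}\!\!\int\Psi\,W(d\zeta\,dt).$$

**Lemma 4.2.** *$Y(\tau/k^3)-\lambda B((\tau-\tau_0)_+)\to0$ in probability, uniformly on $[0,\tau_1]$.*

*Proof.* Split the noise at $\zeta_3$. The part of $Y$ due to noise on $\zeta>\zeta_3$ is $y(\zeta_2,\cdot)/\Phi(\zeta_2)$, where $y$ is as in (2.9) with $V=m-\Phi^2$. The kernel of that equation is $e^{\zeta-\zeta'}P_t$. By (4.3), $\mathbb Ey^2\le\sigma^2e^{C/k}$ near $\zeta_2$ for $t\le T+1$. Since $\sigma\le e^{-c_0/h}$, (2.9) shows that this part tends to zero uniformly.

Call the other part $Y^{\rm up}$. By (2.6), $\lambda_h=\sigma\|\Psi\|/(k^{3/2}\|\phi\|^2)\to\lambda$. The Itô isometry gives
$$\mathbb E\big|Y^{\rm up}(\tau/k^3)-\lambda_hB((\tau-\tau_0)_+)\big|^2=\lambda_h^2\int\frac{\Psi^2}{\|\Psi\|^2}\int_0^\tau\big|K_{\tau'/k^3}\mathbf 1_{\zeta\le\zeta_3}-\mathbf 1_{\tau'>\tau_0}\big|^2d\tau'\,d\zeta.$$
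This tends to zero by Lemma 4.1, because $\Psi^2$ concentrates at $s=0$.

The bound on the total variation gives $\int|K_{t+t'}-K_t|^2dt\le C|t'|$. So the increments of $Y^{\rm up}(\tau/k^3)$ have variance at most $C|\tau-\tau'|$. These processes are Gaussian, hence tight in $C[0,\tau_1]$. ∎

### 4.2 The logarithmic drift and completion of the proof

The function $A\log|A|$ satisfies Osgood's condition and is dissipative for large $|A|$. For continuous $\mathcal Y$ with $\mathcal Y(0)=0$, the equation
$$A=1+\mathcal Y-\int_0^\tau A\log|A| \tag{4.5}$$
therefore has a unique global solution, which depends continuously on $\mathcal Y$.

By Lemma 4.2 and tightness, it suffices to prove a deterministic statement. Take a sequence of realizations in $\mathcal N$ with $Y(\cdot/k^3)\to\mathcal Y$ uniformly. We show that conclusions (1) and (2) of Theorem 2 hold with the solution $A$ of (4.5).

Let $M=1+\max|A|$. Let $\tau_h$ be the first time at which $|A_h|=M$, or $\tau_1$ if there is none. We work up to time $\tau_h/k^3$.

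*Step 1: reduction to the interface.* On $[\zeta_2,\bar\zeta]$, the function $\tilde r=p/\Phi$ differs from $r$ by $O(e^{-c_0/h})$ and satisfies
$$\tilde r_t=\mathcal A\tilde r+\Phi^2f(\tilde r)+O(e^{-c_0/h}). \tag{4.6}$$
It is bounded at both ends of the interval. The maximum principle gives $|\tilde r|\le C$.

Outside $[\zeta_1,\bar\zeta]$ the integrand of (4.1) is negligible. Indeed, $\phi^2\Phi^2|f(r)|\le\Psi(\Phi^2|u|+|u|^3)$. By (3.2) and (2.5), the integral of this over $\zeta\le\zeta_1$ is at most
$$h^{-C}\Big(\sigma_*^2+\sup_{[0,\zeta_1]}\Psi^{-2}\Big)\le e^{-c_0/k}.$$
The integral over $\zeta\ge\bar\zeta$ is at most $e^{-h^{-1/2}}$, because $|u|+\Phi\le C\langle s\rangle$.

On $[\zeta_1,\bar\zeta]$ we have $\phi^2\Phi^2\le Ce^{-|D|}$. By Lemma 4.1(2), replacing $K$ by $1$ there costs $O(k)$. Hence, uniformly for $\tau\le\tau_h$,
$$A_h(\tau)=1+\mathcal Y(\tau)+\int_0^\tau\mathsf d_h+o(1),\qquad \mathsf d_h=\frac1{k^3\|\phi\|^2}\int_{\zeta_1}^{\bar\zeta}\phi^2\Phi^2f(r)\,d\zeta=O(1). \tag{4.7}$$
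Along a subsequence, $\tau_h\to\tau_\infty$, and $A_h(\cdot\wedge\tau_h)$ converges uniformly to a continuous function $\tilde A$.

*Step 2: the local profile.* Start $X$ at $\zeta\in[\zeta_2,\zeta_*]$ and stop it on leaving $(\zeta_2,\bar\zeta)$. The probability of leaving at $\bar\zeta$ is $\int_{\zeta_2}^\zeta\phi^{-2}/\int_{\zeta_2}^{\bar\zeta}\phi^{-2}=o(1)$. The mean exit time is $O(k^{-2})=o(k^{-3})$. By (4.2),
$$\mathbb E_\zeta\int_0^{\mathsf T_2}\Phi(X)^2\,dt\le C\int_{\zeta_2}^\zeta\phi^{-2}\le\frac C{1+D}.$$
Apply Itô's formula to (4.6), backward in time along $X$. With the uniform continuity of $\tilde A$, this gives
$$|\tilde r(\zeta,t)-\tilde A(k^3t)|\le\frac C{1+D}+o(1).$$

Now let $\tau^h\le\tau_h$ with $\tau^h\to\tau$. By interior estimates for $p$, the functions $u(\zeta_*+\cdot,\tau^h/k^3+\cdot)$ have local limits along subsequences. Each limit $U$ is a bounded ancient solution as in Lemma 2.2 with $a=1$. For $\zeta\le0$ it satisfies
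$$|U-\tilde A(\tau)\Phi_0|\le C\Phi_0/(1+|\zeta|)\le Ce^\zeta.$$
The profile $U_{\tilde A(\tau)}$ satisfies the same bound. By Lemma 2.2(1), $U=U_{\tilde A(\tau)}$.

*Step 3: the drift.* Put $\phi_0=e^{-\zeta}\Phi_0$ and $w=e^{-\zeta}U_{\tilde A}$. Then $\phi_0''=\Phi_0^2\phi_0$ and $w''=U_{\tilde A}^2w$. At $-\infty$, up to exponentially small errors,
$$\phi_0=-\alpha_0\zeta,\qquad w=-\alpha_0\tilde A\,(\zeta+\log|\tilde A|).$$
By dominated convergence and (2.6),
$$\mathsf d_h\to\alpha_0^{-2}\int\phi_0w\,(\Phi_0^2-U_{\tilde A}^2)=\alpha_0^{-2}\big[w\phi_0'-\phi_0w'\big]_{-\infty}^{\infty}=-\tilde A\log|\tilde A|.$$
So $\tilde A$ solves (4.5) on $[0,\tau_\infty]$, and $\tilde A=A$ there. As $|A|<M$, it follows that $\tau_h=\tau_1$ for small $h$. Step 2 now proves conclusion (1).

*Step 4: the wake.* If $|A(\tau')|\ge\delta$, then $|A|\ge\delta/2$ on an interval around $\tau'$ whose length does not depend on $\tau'$. Choose $L$ with $\Phi_0(L+\log(\delta/2))>1-\eta/2$. By conclusion (1), Lemma 3.2 applies on the corresponding time interval with $Z=\zeta_*+L$. The line of constant $x$ through $(s/h,\tau/k^3)$ crosses $\zeta=Z$ at time $(\tau'+o(1))/k^3$. This proves conclusion (2). ∎

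## 5 Noise-sustained fronts: proof of Theorem 3

Take $N=\sigma/h$ and $T=t_h+1/h$, so that $\mathbb P(\mathcal N)\to1$. Put $E(\zeta)=\sigma e^{\Gamma(s)/h}$. By (2.5) and (3.2),
$$|u|\le h^{-C}E\quad(0\le s\le s_*),\qquad |u|\le h^{-C}\sigma\langle\zeta\rangle^3\quad(s\le0). \tag{5.1}$$
This already proves the last assertion of the theorem.

Define $0<\zeta_b<\zeta^\dagger$ by $E(\zeta_b)=1$ and $E(\zeta^\dagger)=h^{-1/2}$. Then $h\zeta_b\to s_b$ and $\zeta^\dagger-\zeta_b=O(|\log h|)$. The line of constant $x$ through $(\bar s/h,t_h)$ crosses $\zeta^\dagger$ at time $t^\dagger=t_h-(\bar s/h-\zeta^\dagger)/2$. With $\ell_0=\log^2h$, we study the window
$$\mathcal W=\{|\zeta-\zeta_b|\le2\ell_0,\ |t-t^\dagger|\le(R+1)\ell\}.$$

### 5.1 The amplified noise

Fix $0<s_0<s_b<s_1<s_*$. Let $\tilde m$ be smooth and nondecreasing, equal to $m$ for $s\le s_1$, and equal to a constant less than $1$ for large $s$. Extend $W$ to negative times. Let $y$ be the stationary solution of
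$$y_t=y_{\zeta\zeta}-2y_\zeta+\tilde m\,y+\sigma\dot W.$$
Write $y=y^{\rm up}+y^{\rm dn}$ according to whether the noise acts on $s\le s_0$ or on $s>s_0$. Set
$$g=y^{\rm up}/E,\qquad \mathsf g(t)=g(\zeta^\dagger,t).$$

**Lemma 5.1.** *Up to a positive constant factor, $\xi\mapsto\mathsf g(t^\dagger-\ell\xi/2)$ converges in law in $C^1_{\rm loc}$ to $G$. There are $\theta,C,c_0>0$ such that, with probability tending to one,*
$$y=Eg+O(e^{-c_0/h}),\qquad |u-y|\le h^{-C}E\,e^{\theta(\zeta-\zeta_b)}\qquad\text{on }\mathcal W. \tag{5.2}$$
*With probability tending to one as $h\to0$ and then $M\to\infty$, we also have on $\mathcal W$*
$$|\partial_t^j\mathsf g|\le Mh^{j/2}\ \ (j\le2),\qquad |\mathsf g|+h^{-1/2}|\mathsf g'|\ge\frac1M,\qquad |g-\mathsf g|\le M\sqrt h\,\langle\zeta-\zeta^\dagger\rangle^{3/2}. \tag{5.3}$$

*Proof.* Let $\kappa_\omega=\sqrt{1-\tilde m+i\omega}$, and let $\mathcal G_\omega$ be the Green's function of the linear equation at temporal frequency $\omega$. We use the Liouville–Green approximation [O, Ch. 6], whose proof by a Volterra equation needs only $\operatorname{Re}\kappa_\omega>0$. Its error is controlled by $h\int(|\tilde m''||\kappa_\omega|^{-3}+\tilde m'^2|\kappa_\omega|^{-5})\,ds$, which is $O(h)$ uniformly in $\omega$ and $\gamma$. Thus
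$$\mathcal G_\omega(\zeta,\zeta')=\frac{1+O(h)}{2\sqrt{\kappa_\omega(h\zeta)\,\kappa_\omega(h\zeta')}}\exp\Big(\zeta-\zeta'-\int_{\zeta\wedge\zeta'}^{\zeta\vee\zeta'}\kappa_\omega\Big), \tag{5.4}$$
and $\partial_\zeta\mathcal G_\omega=(1-\kappa_\omega+O(h|\kappa_\omega|))\,\mathcal G_\omega$ for $\zeta'<\zeta$. The spectral density of $y(\zeta,\cdot)$ is $\frac{\sigma^2}{2\pi}\int|\mathcal G_\omega|^2d\zeta'$. The same formula holds for $y^{\rm up}$ and $y^{\rm dn}$ with the range of $\zeta'$ restricted.

Always $\operatorname{Re}\kappa_\omega\ge\kappa_0$. On compact subsets of $\{s\le s_1\}$, where $\kappa_0=\kappa$,
$$\operatorname{Re}\kappa_\omega-\kappa\ge c_0\min(\omega^2,|\omega|^{1/2}),\qquad \kappa_\omega-\kappa=\frac{i\omega}{2\kappa}+\frac{\omega^2}{8\kappa^3}+O(|\omega|^3).$$
For $|\zeta-\zeta_b|\le2\ell_0$ and $\zeta'\le s_0/h$ it follows that
$$\frac{\sigma|\mathcal G_\omega|}{E(\zeta)}\le C\exp\Big(-\frac{\Gamma(h\zeta')+c_0\min(\omega^2,|\omega|^{1/2})}h\Big).$$
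Substitute $\omega=\sqrt h\,\varpi$ and $\zeta'=\xi'/\sqrt h$. Then $\sigma^2|\mathcal G_\omega|^2/E^2$ converges, with an integrable majorant, to $(4\kappa(s_b))^{-1}e^{-\xi'^2/2-\Sigma\varpi^2}$. So the covariance of $\mathsf g$ at lag $t$ is asymptotically proportional to $e^{-ht^2/(4\Sigma)}$. At $t=\ell\xi/2$ this is $e^{-\xi^2/2}$.

A time derivative of $g$ contributes a factor $\omega$, and a $\zeta$-derivative contributes $O(|\omega|+h)$. Hence, for $j\le3$,
$$\mathbb E|\partial_t^jg|^2\le Ch^j,\qquad \mathbb E|\partial_\zeta\partial_t^jg|^2\le Ch^{j+1}.$$
Sobolev's inequality in $t$ gives the convergence in $C^1_{\rm loc}$ and the first bound in (5.3). The second holds because $G$ has no double zeros. For the third, Sobolev's inequality gives $\mathbb E\int\langle\zeta-\zeta^\dagger\rangle^{-2}\sup_t|\partial_\zeta g|^2d\zeta\le Ch$ on $\mathcal W$. Now use the Markov and Cauchy–Schwarz inequalities.

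Formula (5.4) also gives the following variance bounds:

- $\mathbb Ey^2\le e^{C/h}$ for $s\le s_1+h$;
- $\mathbb Ey^2\le h^{-C}E^2$ near $\zeta=s_1/h$;
- $\mathbb E(y^{\rm dn})^2\le h^{-C}E^2e^{-2\Gamma(s_0)/h}$ near $\mathcal W$.

By (2.9) and Markov's inequality, the last of these proves the first part of (5.2).

For the second part, $v=u-y$ solves $v_t=\mathcal Lv-u^3$ on $s\le s_1$, $t>0$. Put $\Xi=Ee^{\theta(\zeta-\zeta_b)}$. For small $\theta$,
$$\mathcal L\Xi=(-2\kappa\theta+\theta^2+h\nu')\,\Xi\le-c_0\Xi,\qquad |u|^3\le h^{-C}\Xi.$$
We check the second inequality in three ranges. For $\zeta\ge\zeta_b$ it follows from $|u|\le C$. On $[0,\zeta_b]$ it follows from (5.1), since convexity of $\Gamma$ gives $E^2\le e^{\theta(\zeta-\zeta_b)}$. For $\zeta\le0$ it follows from (5.1) and $\Xi\ge\sigma^3e^{c_0(1+|s|)/h}$.

Let $t_-=t^\dagger-T_1/h$, which is positive if $T_0\ge T_1+\bar s$. By (2.9) and the first two variance bounds, the following holds with probability tending to one: $|v|\le e^{C/h}\Xi$ at time $t_-$, and $|v|\le\Xi$ at $s=s_1$ for $t_-\le t\le t^\dagger+1/h$. Comparison gives
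$$|v|\le\big(h^{-C}+e^{C/h-c_0(t-t_-)}\big)\,\Xi.$$
Taking $T_1$ large completes the proof. ∎

### 5.2 Saturation

Fix $M$, and consider realizations in $\mathcal N$ that satisfy (5.2) and (5.3). Constants may now depend on $M$.

Put $\Lambda=|\mathsf g|/\sqrt h$. Where $\Lambda(t)\ge1$, define the interface position $Z(t)$ by $E(Z(t))\,|\mathsf g(t)|=1$. Then
$$\zeta_b-C\le Z\le\zeta^\dagger,\qquad \zeta^\dagger-Z\le C\log\Lambda,\qquad |Z'|\le C/\Lambda. \tag{5.5}$$
Let $a_b=m(s_b)$ and $\nu_b=\nu(s_b)$. Let $V_b$ be the Fisher–KPP front solving $V''-2V'+a_bV-V^3=0$ with $V(+\infty)=\sqrt{a_b}$. It is normalized by $V=e^{\nu_b\zeta}(1+O(e^{\theta_1\zeta}))$ at $-\infty$, which holds for all small $\theta_1>0$.

**Lemma 5.2.** *Suppose that $|t^h-t^\dagger|\le(R+\frac12)\ell$ and $\Lambda(t^h)\to\infty$. Then $\operatorname{sgn}(\mathsf g(t^h))\,u(Z(t^h)+\zeta,t^h)\to V_b(\zeta)$ locally uniformly.*

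*Proof.* We may assume $\mathsf g(t^h)>0$. Move the origin to $(Z(t^h),t^h)$, and put $\bar\nu=\nu(h\zeta_b)$. On the box $-\ell_0\le\zeta\le0$, $|t|\le\ell_0$, estimates (5.2), (5.3) and (5.5) give
$$y=e^{\bar\nu\zeta}\big[1+o(1)\,(1+|\zeta|^{3/2}+|t|)\big],\qquad |v|\le h^{-C}e^{(\bar\nu+\theta)\zeta}. \tag{5.6}$$

We remove the factor $h^{-C}$ by a second comparison. Since $-\operatorname{sgn}(v)(v+y)^3\le|y|^3$, we have $|v|_t\le\mathcal L|v|+|y|^3$. Take $\theta_1<\min(\theta,2\nu_b)$ small, and then $\theta_2>0$ much smaller. For large $C$, the function
$$Ce^{(\bar\nu+\theta_1)\zeta}\cosh(\theta_2t)$$
is a supersolution of this inequality. It dominates $|v|$ at $\zeta=0$, where $|v|\le C(1+|t|)$. By (5.6) it also dominates $|v|$ at $\zeta=-\ell_0$ and at $t=-\ell_0$, because $e^{c_0\ell_0}$ exceeds every power of $1/h$. It therefore dominates $|v|$ on the box.

Every local limit $U$ of $u$ is thus a bounded entire solution with $a=a_b$ that satisfies
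$$|U-V_b|\le Ce^{(\nu_b+\theta_1)\zeta}\cosh(\theta_2t).$$
Lemma 2.2(2) gives $U=V_b$. ∎

### 5.3 Kinks in the wake and completion of the proof

Choose $S>\max(\bar s,s_1)$, and let $\eta$ be given by Lemma 3.2. Choose $L$ with $V_b(L)>(1-\eta/2)\sqrt{a_b}$. By Lemma 5.2 and (5.5), there is $\Lambda_0$ such that, for small $h$ and $|t-t^\dagger|\le(R+\frac12)\ell$,
$$\operatorname{sgn}(\mathsf g)\,p\ge(1-\eta)\sqrt m\ \text{ on }\zeta=Z(t)+L,\qquad |Z'|\le1,\qquad\text{wherever }\Lambda\ge\Lambda_0.$$

By (5.3), the zeros $t_j$ of $\mathsf g$ are simple and at least $c_0h^{-1/2}$ apart. The set $\{\Lambda<\Lambda_0\}$ lies within a bounded distance of these zeros, and $Z=\zeta^\dagger+O(1)$ at its endpoints. Apply Lemma 3.2 on each interval between them. With $x_j=2t_j-\zeta^\dagger$, we obtain
$$\Big|\frac p{\sqrt m}-\operatorname{sgn}\mathsf g\Big(\frac{x+\zeta^\dagger}2\Big)\Big|\le C\big(h+e^{-\beta\min_j|x-x_j|}\big) \tag{5.7}$$
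for $\zeta^\dagger+2h^{-1/4}\le\zeta\le S/h$ and $|x+\zeta^\dagger-2t^\dagger|\le(R+\frac12)\ell$.

Consider a local limit of $u$ in the laboratory frame, centered at $(x_j,t_h)$. By (3.4) and (5.7), it is an entire solution of $U_t=U_{xx}+aU-U^3$ with $|U|\le\sqrt a$. It converges to opposite wells as $x\to\pm\infty$, uniformly in $t$. By the Liouville theorem of Berestycki and Hamel [BH, Theorem 3.1], every such solution is a translate of $\pm\sqrt a\tanh(\sqrt{a/2}\,x)$. By (5.7), the translation is bounded.

So $u(\cdot,t_h)$ has exactly one kink within bounded distance of each $x_j$, and it is close to $\pm\sqrt a$ in between. The point $\zeta=\bar s/h+\ell\xi$ at time $t_h$ has $(x+\zeta^\dagger)/2=t^\dagger-\ell\xi/2$. The rescaled kink positions are therefore within $O(1/\ell)$ of the zeros of $\xi\mapsto\mathsf g(t^\dagger-\ell\xi/2)$.

By Lemma 5.1, these zeros converge in law to those of $G$, since almost surely $G$ has only simple zeros and $G(\pm R)\ne0$. Letting $M\to\infty$ completes the proof. ∎

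## 6 Discussion and future directions

At a fixed speed, the theorems show that the front of [GKSV] persists when $\sigma_0$ is exponentially smaller than $e^{-I(c)/\epsilon}$, and that it is replaced by a noise-sustained front when $\sigma_0$ is exponentially larger. Here
$$I(c)=\frac{c^3b_*}8=\int_0^{c^2/4}\frac{c/2-\sqrt{c^2/4-\mu}}{1-\mu^2}\,d\mu.$$
The Airy delay is a small correction to the position of the interface. It nevertheless lowers the tolerated noise by the large factor $e^{\Omega_0/k}$ in (1.4). We close with three questions that the present results do not settle.

### 6.1 The lifetime below threshold

Theorem 1 gives only a lower bound on the lifetime, with a power of $h$ lost in the exponent. The potential $\frac12A^2\log|A|-\frac14A^2$ in (1.5) has barrier height $\frac14$. We therefore expect the logarithm of the lifetime to be asymptotic to $\sigma_*^2/(2\sigma^2)$ over a wide range of $\sigma\ll\sigma_*$.

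### 6.2 Between the critical window and the Gaussian regime

The range $1\ll\sigma/\sigma_*\le e^{o(1/h)}$ is not covered. In terms of the speed, it lies within $c=(1+o(1))c_*$. We expect the interface to retreat through the Airy region in this range, while the typical domain length drops from $h^{-1}$ through $h^{-2/3}$ to $h^{-1/2}$.

### 6.3 Pattern-forming systems

The formula $\sigma_*\sim k^{3/2}\|\phi\|^2/\|\Psi\|$ involves only the front and an adjoint solution. It suggests an analogous threshold for phase slips behind the patterned fronts of [GKPR], with a complex amplitude in (1.5). A proof would need a substitute for the comparison principle.
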